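# Exponential convergence of Hartree-Fock energies and band structures from strictly orthonormal finite-range Wannier orbitals

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hartree-Fock treatment of a three-dimensional insulator in terms of Wannier orbitals confined to a finite neighborhood is analyzed for a nonorthogonal basis of compactly supported atomic orbitals. For bases of ordinary size the orthogonality conditions outnumber the orbital coefficients. It is proved that they can nevertheless be met exactly: the largest number of orthonormal finite-range orbitals per cell lies between $\rho-15$ and $\rho$, where $\rho$ is the least rank of the overlap matrix at complex wave vectors. It is further shown that, for a unique insulating ground state with at least five occupied and two virtual bands, solvability alone implies exponential convergence in the radius of the neighborhood. The total energy and all valence and conduction bands then tend to their Bloch-orbital values. The energy bound is uniform in the shift parameter that enforces orthogonality.

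## 1 Introduction

The Hartree-Fock (HF) problem of a crystal is normally solved with Bloch orbitals, and the convergence of that procedure is fairly well understood. Exponential convergence with the supercell size has been proved for insulators without exchange [1], and the finite-size error of the exchange energy has been analyzed in detail [2,3]. Local correlation methods such as the incremental scheme [4], however, start from orbitals that are localized and orthonormal.

Shukla and co-workers [5] obtained such orbitals directly. They expanded them in the atomic orbitals (AOs) of a finite neighborhood and enforced orthogonality to the translated copies by a projector with a shift $\lambda\to\infty$. For NaCl, Albrecht *et al.* [6] reproduced the Bloch total energy to 1 mH and the valence bands to 2 mH, and concluded that the two schemes are equivalent. Related formulations are due to Pederson and Lin [7] and to Buth [8], and a recent density-functional implementation tests convergence with the domain size numerically [9].

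This equivalence raises a difficulty. With $M$ AOs and $n$ occupied orbitals per cell, a cube of radius $L$ provides $Mn(2L+1)^3$ coefficients, while orthonormality imposes about $n^2(4L+1)^3/2$ conditions. For large $L$ the system is overdetermined if $M<4n$. In Ref. [6], $M=30$ and $n=14$. Exponentially localized Wannier functions exist [10,11], but truncation destroys their orthogonality and Löwdin orthogonalization restores their tails. Unconstrained functionals [12] avoid the problem by giving up exact orthogonality.

The known results on compact support do not close this gap. Those of Refs. [13–15] concern special bands that are already strictly local. Local orthonormal bases [16] and rates of exactly unitary polynomial approximation [17] are available in one variable. In several variables, positive trigonometric polynomials are sums of squares [18], but that construction does not keep the number of squares bounded, whereas a basis has a fixed size.

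Here we replace the numerical equivalence of Ref. [6] by an error bound. To our knowledge, it is the first for exactly orthonormal finite-range orbitals in a three-dimensional AO basis. Section 2 sets up the equations, proves a rank criterion for their solvability, and constructs exponentially accurate orbitals. Section 3 derives the bounds on the energy and the bands, and Section 4 concludes.

## 2 Theory

### 2.1 Hartree-Fock Equations

Cells are labeled by $R\in\mathbb Z^3$, with $|R|=\max_i|R_i|$. Each cell carries $M$ real, bounded, compactly supported AOs of finite kinetic energy.

A translation-invariant matrix with real blocks $A(R)$ is represented by its *symbol* $A=\sum_R A(R)z^R$, where $z_i=e^{ik_i}$. All symbols have real blocks, which is equivalent to $A(-k)=\overline{A(k)}$. We write $A^*(z)=A(1/z)^T$, the Hermitian adjoint for real $k$. A symbol is *finite*, of range at most $L$, if $A(R)=0$ for $|R|>L$. It is *analytic* in $k$ exactly when its blocks decay exponentially. We use

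$$\|A\|=\sum_R|A(R)|,\qquad \langle A,B\rangle=\sum_R{\rm tr}\,A(R)^TB(R),\qquad \|A\|_2^2=\langle A,A\rangle ,$$

where $|A(R)|$ is the operator norm. The first norm is submultiplicative. Positive constants $C,c$ may change from line to line and never depend on $L$ or $\lambda$.

The overlap symbol $S$ is finite, and we assume $S(k)\ge s_0>0$. The columns of a symbol $W$ with $M$ rows hold the AO coefficients of the reference-cell orbitals. These orbitals and all their translates are orthonormal if and only if

$$W^*SW=1. \tag{1}$$

An analytic solution of Eq. (1) is called a *frame*. Orthogonality always refers to $S$.

A density matrix $P$ is *admissible* if $0\le S^{1/2}PS^{1/2}\le1$ and $\langle S,P\rangle=n$. This includes $P=WW^*$ for every frame with $n$ columns. The closed-shell energy per cell and the Fock symbol are

$$E(P)=E_{nuc}+2\langle h,P\rangle+\langle P,GP\rangle,\qquad F(P)=h+GP, \tag{2}$$

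where $G=2J-K$ is symmetric.

With the divergent electrostatic averages removed, $h$ and $JP$ have a fixed finite range $D$, and $JP$ involves only blocks of $P$ within that range. The exchange block $(KP)(R)$ couples an AO product near cell $R$ to one near cell $0$ through the bare Coulomb interaction. Therefore

$$|(GP)(R)|\le\frac{C}{1+|R|}\sum_{|T|\le2D}|P(R+T)|. \tag{3}$$

Let $\pi_\Lambda$ denote truncation to range $\Lambda$. By Eq. (3), $(1-\pi_\Lambda)G$ has operator norm at most $C/\Lambda$ for both $\|\cdot\|$ and $\|\cdot\|_2$. In particular, $G$ is compact for both.

The Wannier-orbital problem is

$$E_{L,\lambda}=\min_W\left\{E(WW^*)+\lambda\|W^*SW-1\|_2^2\right\}, \tag{4}$$

where $W$ has range at most $L$ and its $n$ reference-cell orbitals are orthonormal among themselves. The value $\lambda=\infty$ means that Eq. (1) is imposed exactly. For finite $\lambda$, the stationarity conditions in the span of the AOs with $|R|\le L$ are

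$$\Big(F+\lambda\sum_{R\ne0}\sum_\beta|\beta(R)\rangle\langle\beta(R)|\Big)|\alpha(0)\rangle=\epsilon_\alpha|\alpha(0)\rangle .$$

These are the equations of Ref. [6], except that the projector includes every overlapping translate and not only those inside the neighborhood. Without this extension, two orbitals could be the same tight function placed at opposite edges of the neighborhood, in violation of the Pauli principle.

### 2.2 Band Structure

The bands belonging to $P$ are the ordered eigenvalues $\epsilon_\alpha(k;P)$, $\alpha=1,\dots,M$, of $F(P)x=\epsilon Sx$. Our only assumption on the Bloch ground state is the following.

**(I)** *The energy has a unique admissible minimizer $P_0$. There are $\mu$ and $g>0$ such that its lowest $n$ bands lie below $\mu-g/2$ and are filled, while the others lie above $\mu+g/2$ and are empty.*

Put $E_0=E(P_0)$ and $F_0=F(P_0)$. The usual locality arguments presuppose an exponentially decaying Hamiltonian. Since $F_0$ contains $P_0$, we derive the decay that we need.

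**Lemma 1.** *$P_0$ is analytic.*

*Proof.* Since $P_0\in L^2$, Eq. (3) places $F_0$ in the Sobolev space $H^1$ of the Brillouin zone. Owing to the gap, $S^{1/2}P_0S^{1/2}$ is a Lipschitz function of $S^{-1/2}F_0S^{-1/2}$. Hence $P_0\in H^1$ and $F_0\in H^2$, which in three dimensions gives $\|F_0\|<\infty$. With a contour around the occupied bands,

$$P_0=\mathcal P(F_0),\qquad \mathcal P(F)=\frac1{2\pi i}\oint(\zeta S-F)^{-1}d\zeta .$$

By Wiener's lemma, $r=\max_\zeta\|(\zeta S-F_0)^{-1}\|$ is finite.

Let $F_\Lambda=\pi_\Lambda F_0$. For large $\Lambda$, the tail $F_0-F_\Lambda$ lies in the ball of radius $1/(6r)$ and is a fixed point of

$$B\mapsto(1-\pi_\Lambda)\,G\,\mathcal P(F_\Lambda+B).$$

The resolvent of $F_\Lambda$ has norm at most $2r$ and is analytic in $k$, uniformly on the contour. For a small $a\in(0,1]$, depending on $\Lambda$, it is therefore bounded by $3r$ in the weighted norm $\sum_Re^{a|R|}|A(R)|$.

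On the ball of radius $1/(6r)$ in either norm, the map is bounded by $Cr/\Lambda$ and has Lipschitz constant at most $Cr^2/\Lambda$, with $C$ independent of $a$ and $\Lambda$. For large $\Lambda$ it is a contraction of both balls. The weighted ball lies in the unweighted one, so the two fixed points coincide. Thus $F_0$ and $\mathcal P(F_0)$ have finite weighted norm. ∎

To pass from energies to bands, we show that the energy controls the density matrix. No positivity of the Hessian is required. The proof uses a finite-dimensional reduction in the spirit of Simon, together with the Łojasiewicz inequality [19]: a real-analytic function $e\ge0$ with an isolated zero at the origin satisfies $e(b)\ge c|b|^\theta$ nearby, for some $\theta\ge2$.

**Lemma 2.** *There is $\kappa\in(0,1/2]$ such that $\|P-P_0\|_2\le C\,(E(P)-E_0)^\kappa$ for all admissible $P$.*

*Proof.* Let $\Delta=P-P_0$ and $Q=S^{1/2}\Delta S^{1/2}$. Admissibility gives the standard inequality $Q^2\le Q_{vv}-Q_{oo}$ for the virtual and occupied diagonal blocks [20]. Since $\langle S,\Delta\rangle=0$, the gap yields

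$$2\langle F_0,\Delta\rangle\ge g\|Q\|_2^2\ge2\gamma\|\Delta\|_2^2,\qquad \gamma=gs_0^2/2. \tag{5}$$

As $G$ is compact, there are a truncation $\pi$ and a number $\beta>0$ with $G'=G+\beta\pi\ge-\gamma$. From $E(P)-E_0=2\langle F_0,\Delta\rangle+\langle\Delta,G\Delta\rangle$ we obtain

$$\gamma\|\Delta\|_2^2\le E(P)-E_0+\beta\|\pi\Delta\|_2^2. \tag{6}$$

For Hermitian $b$ in the range of $\pi$, define

$$e(b)=\min_P\{E(P)-E_0+\beta\|\pi\Delta-b\|_2^2\}.$$

The minimum exists because the admissible set is weakly compact in $L^2$ and $E$ is weakly continuous on it. By uniqueness, $e(b)>0$ for $b\ne0$. The self-consistency equation of this auxiliary problem is

$$\Delta=\mathcal P(F_0+G'\Delta-\beta b)-P_0. \tag{7}$$

Its linearization at $\Delta=b=0$ is the identity minus a compact operator for $\|\cdot\|$. If $\Delta=\mathcal P'(F_0)B$, first-order perturbation theory gives $\langle B,\Delta\rangle\le-2\gamma\|\Delta\|_2^2$. For $B=G'\Delta$ this forces $\Delta=0$, so the linearization is invertible.

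By the implicit function theorem, Eq. (7) has a solution analytic in $b$ near $0$. Its Fock symbol retains a gap of at least $g/2$. Expanding the auxiliary functional about this solution, and using Eq. (5) with the halved gap together with $G'\ge-\gamma$, shows that the solution is a global minimizer. Hence $e$ is analytic near $0$, and

$$E(P)-E_0\ge e(\pi\Delta)\ge c\|\pi\Delta\|_2^\theta$$

for small $\pi\Delta$. Weak compactness and uniqueness extend the bound to all admissible $P$, with a smaller $c$. Equation (6) now gives the claim with $\kappa=1/\theta$. ∎

### 2.3 Exact Normalization

A correction of range $L$ to an orbital changes its norm symbol over range $2L$, so repeated correction normally enlarges the support without limit. We prevent this by placing fixed components at four corners of the cube. Their cross terms with the correction cover the whole doubled cube. Let $t_N$ be the column with the four entries $z^{N\sigma}$, $\sigma=(1,\pm1,\pm1)$.

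**Lemma 3.** *Let $H=H^*$ be a $p\times p$ symbol of range at most $2d$, let $B$ be a finite $4\times p$ symbol, and put $N=L+d$. Suppose that multiplication by $B$ has a linear right inverse of norm at most $\beta$, taking columns of range at most $N$ to columns of range at most $L$. Then every scalar $f=f^*$ of range at most $2N$ with $8\beta^2\|H\|\,\|f\|\le1$ can be written as*

$$f=t_N^*By+y^*B^*t_N+y^*Hy, \tag{8}$$

*with $y$ of range at most $L$ and $\|y\|\le2\beta\|f\|$.*

*Proof.* Let $\phi=\phi^*$ have range at most $2N$. Write $\phi=\phi_-+\phi_-^*$, where $\phi_-$ contains the terms with $R_1<0$ and half of each term with $R_1=0$. The four cubes $-N\sigma+[-N,N]^3$ cover the support of $\phi_-$. Assigning each lattice point to one of them gives $\phi_-=t_N^*x$, where $x$ has range at most $N$ and $\|x\|\le\|\phi\|$.

The right inverse then yields $y(\phi)$, linear in $\phi$, for which the first two terms of Eq. (8) sum to $\phi$. It remains to solve

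$$\phi=f-y(\phi)^*Hy(\phi).$$

The right side is Hermitian and again has range at most $2N$. It maps the ball $\|\phi\|\le2\|f\|$ into itself, with Lipschitz constant at most $4\beta^2\|H\|\|f\|\le1/2$. ∎

Taking $d=0$, $B=H=1$ and $q=t_L+y$ gives a useful special case. Every $f=f^*$ of range at most $2L$ with $\|f\|\le1/8$ satisfies

$$4+f=q^*q,\qquad \|q\|\le5, \tag{9}$$

with a four-component $q$ of range at most $L$.

### 2.4 Existence of Finite-Range Orbitals

Finite symbols can be evaluated at all $z\in(\mathbb C\setminus0)^3$, that is, at complex wave vectors. Let $\rho$ be the minimum of ${\rm rank}\,S(z)$ over this set. Let $\nu$ be the largest number of columns of a finite frame.

**Theorem 1.** $\rho-15\le\nu\le\rho$.

*Proof.* For a finite frame, Eq. (1) holds at every complex $z$, which gives $\nu\le\rho$. For the lower bound it suffices to prove the following claim.

*If a finite symbol $S=S^*$ is positive semidefinite for real $k$ and has rank at least 16 at every complex $z$, then $x^*Sx=1$ has a finite solution.*

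Indeed, let $W$ be a finite frame with $j\le\rho-16$ columns, and put $\Pi=1-WW^*S$. Then $\Pi^*S\Pi=S-SWW^*S$ is semidefinite and has rank at least $16$. The claim supplies $x$, and $\Pi x$ is a further column of the frame.

We prove the claim in four steps, using a standard general-position argument. Suppose that at each $z$ of a Zariski-open set, a condition algebraic in $z$ and some parameters holds only on a parameter set of complex codimension at least 4. Since $z$ has three dimensions, the parameters for which it holds somewhere lie in a proper algebraic subset. Almost every real choice therefore avoids it for all these $z$.

*Step 1: seven auxiliary columns.* We choose an $M\times7$ symbol $Y$ of range 1 such that, at every $z$, $SY$ has rank 7 and $H=Y^*SY$ has rank at least 6.

The first property fails in codimension at least $16-7+1$. If $z\ne1/z$, the values $Y(z)$ and $Y(1/z)$ are independent. Given the first property, $H(z)$ is then a surjective linear function of $Y(1/z)$, and $7\times7$ matrices of rank at most 5 have codimension 4. The eight points $z=1/z$ belong to real $k$, where semidefiniteness and the first property make $H$ invertible. So such a $Y$ exists. Fix $d\ge1$ such that $H$ has range at most $2d$.

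*Step 2: the matrix $B$.* For $i=1,2,3$, let $B_i$ be the $(3+i)\times(4+i)$ symbol defined by

$$(B_iy)_j=z_i^{-d}y_j+z_i^{d}y_{j+1},$$

and put $B=B_1B_2B_3$. Let $L\ge11d$ and $|R_i|\le L+d$. The column with $z^R$ in position $j$ and zeros elsewhere equals $B_iy$, where the nonzero entries of $y$ are

$$y_{j-l}=(-1)^lz^Rz_i^{(2l+1)d}\quad(0\le l<j)\qquad\text{if }R_i\le0,$$

$$y_{j+1+l}=(-1)^lz^Rz_i^{-(2l+1)d}\quad(0\le l\le3+i-j)\qquad\text{if }R_i>0.$$

There are at most six monomials. Their exponents of $z_i$ lie in $[-L,L]$, and the other exponents are unchanged. Composing the three inverses shows that $B$ satisfies the hypothesis of Lemma 3, with $\beta$ independent of $L$.

*Step 3: four corner columns.* We construct mutually orthogonal finite columns $X=(x_1,\dots,x_4)$ with $X^*SY=B$. Let $Z_i=(Y,x_1,\dots,x_i)$, and suppose that $SZ_i$ has full column rank $7+i$ everywhere, as it does for $i=0$.

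The maximal minors of $Z_i^*S$ then have no common zero. By the Nullstellensatz and Cramer's rule, $Z_i^*S$ has a finite right inverse $T$, whose blocks can be taken real. The conditions on $x_{i+1}$ have the form $Z_i^*Sx_{i+1}=b$ with $b$ finite. They are solved by

$$x_{i+1}=Tb+(1-TZ_i^*S)v$$

for any constant vector $v$.

At a given $z$, the last term sweeps out $\mathcal N=\ker Z_i^*S$. This space contains $\ker S$, so $\dim S\mathcal N\ge16-(7+i)$. A vector $SZ_i\xi$ lies in $S\mathcal N$ only if $Z_i^*SZ_i\xi=0$. The Gram matrix $Z_i^*SZ_i$ contains $H$, so its kernel has dimension at most $1+i$. Consequently the affine map $v\mapsto Sx_{i+1}$, taken modulo the range of $SZ_i$, has rank at least

$$16-(7+i)-(1+i)=8-2i.$$

For $i=0,1,2$ this is at least 4, and almost every $v$ gives $SZ_{i+1}$ full column rank everywhere.

For $i=3$ we restrict $z$ to the set where $Z_3^*SZ_3$ is invertible, which contains all real $k$. There the rank of the map is at least 6. Hence $x_4$ can be chosen so that the $11\times11$ matrix $\Gamma=Z_4^*SZ_4$ is invertible for real $k$.

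*Step 4: normalization.* The finite column

$$u=\big(\det\Gamma-Z_4\,{\rm adj}(\Gamma)\,Z_4^*S\big)v$$

is orthogonal to $X$ and $Y$. Where $\det\Gamma\ne0$, the map $v\mapsto Su$ has rank at least $16-11$. For almost every constant $v$ we therefore have $u^*Su>0$ for all real $k$.

Put $s={\rm tr}\,X^*SX$, and choose $\delta>0$ with $\delta^2s<1$ for real $k$. Let $\varphi$ be a Fourier truncation of the analytic function $[(1-\delta^2s)/u^*Su]^{1/2}$. If the truncation is long enough, the finite symbol

$$f=\delta^{-2}(1-\delta^2s-\varphi^*\varphi\,u^*Su)$$

satisfies the smallness condition of Lemma 3, which does not depend on $L$. Take $L\ge11d$ so large that $f$ has range at most $2N$, and let $y$ solve Eq. (8). Since $X^*SX$ is diagonal, the column $x=\varphi u+\delta(Xt_N+Yy)$ obeys

$$x^*Sx=\varphi^*\varphi\,u^*Su+\delta^2(s+f)=1 .$$

This proves the claim. ∎

### 2.5 Approximation of Wannier Orbitals

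The frame of Theorem 1 bears no relation to the ground state. We now deform it toward an arbitrary frame while keeping control of its range.

We use the theorem of Fiorenza, Monaco and Panati [11]. In at most three dimensions, a smooth periodic family of finite-rank orthogonal projectors with $\Pi(-k)=\overline{\Pi(k)}$ has a smooth periodic orthonormal basis with the same symmetry. Fourier truncation, projection and Löwdin orthonormalization make this basis analytic. Applied after the transformation with $S^{1/2}$, the theorem has two consequences. First, by Lemma 1, $P_0=W_0W_0^*$ for some frame $W_0$. Second, every frame can be completed to one with $M$ columns.

Call a frame $W$ *approximable* if, for all large $L$, there is a frame $W_L$ of range at most $L$ with $\|W_L-W\|\le Ce^{-cL}$.

**Theorem 2.** *Let $m\ge5$ and $M\ge m+2$. If one finite frame with $m$ columns exists, then every frame with at most $m$ columns is approximable.*

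*Proof.* By completion it suffices to treat $m$ columns.

*Step 1: reflections.* Let $W$ be approximable, and let $v$ be an analytic unit column orthogonal to four of its columns. We show that the Householder reflection $(1-2vv^*S)W$ is approximable.

Let $X$ consist of the corresponding four columns of $W_L$, and put $u=(1-XX^*S)\pi_Lv$. Then $u$ has range $O(L)$ and is exactly orthogonal to $X$. Both $\|u-v\|$ and $\|u^*Su-1\|$ are at most $\eta=Ce^{-cL}$. For large $L$, set $\delta^2=8\eta<1/4$ and apply Eq. (9) to

$$f=\delta^{-2}(1-4\delta^2)(1-u^*Su).$$

The column

$$v_L=\sqrt{1-4\delta^2}\,u+\delta Xq$$

has range $O(L)$, satisfies $v_L^*Sv_L=1$ exactly, and differs from $v$ by $O(\sqrt\eta)$. Hence $(1-2v_Lv_L^*S)W_L$ is a frame of range $O(L)$ with exponentially small error. Rescaling $L$ proves the assertion.

*Step 2: replacement of a column.* Let $w'$ be an analytic unit column orthogonal to all columns of $W$ except possibly $w_j$, with $a=w_j^*Sw'$ real and nonnegative. The reflection with $v=(w_j+w')/\sqrt{2+2a}$ sends $w_j$ to $-w'$ and fixes the other $m-1\ge4$ columns. Replacing $w_j$ by $w'$ thus preserves approximability.

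*Step 3: nearby frames.* Complete $W$ to a frame $V=(w_1,\dots,w_M)$. Consider an analytic Givens rotation

$$w_i'=aw_i+bw_j,\qquad w_j'=-b^*w_i+aw_j,\qquad a>0,\quad a^2+b^*b=1,$$

with $i<j$. If $i\le m<j$, it changes the first $m$ columns by one replacement. If $j\le m$, it is achieved by the three replacements $w_j\to w_M$, $w_i\to w_i'$ and $w_M\to w_j'$. Multiplication of $w_i$ by an analytic phase is likewise achieved by two replacements through $w_M$. All these operations keep the first $m$ columns approximable.

Now let $W'$ be a frame close to $W$. Then $V^*SW'$ has orthonormal columns, in the ordinary sense, close to the first $m$ unit vectors. Eliminate its subdiagonal entries column by column. For a pivot $\xi$ and an entry $\xi'$, use

$$a=|\xi|/(|\xi|^2+|\xi'|^2)^{1/2},\qquad b=a\xi'/\xi .$$

If $\sup_k|S^{1/2}(W'-W)|$ is below a threshold depending only on $M$, no pivot vanishes. The rotations are then analytic and have real blocks. What remains is a diagonal matrix of phases, so $W'$ is approximable.

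*Step 4: connectedness.* Let $W^{(0)}$ be the finite frame and $W^{(1)}$ the target. For almost every $M\times m$ symbol $A$ of range 1, the matrices $(1-t)W^{(i)}+tA$ have rank $m$ for both $i$, all real $k$ and all $t\in[0,1]$.

To see this, let $t>0$. If $z\ne1/z$, the value $A(k)$ ranges over all complex matrices, and loss of rank has real codimension $2(M-m+1)\ge6$, against four parameters $(k,t)$. At the eight remaining points the matrices are real, and the codimension is at least 3, against the single parameter $t$.

Löwdin orthonormalization of the two segments gives a uniformly continuous path of frames from $W^{(0)}$ to $W^{(1)}$. Step 3 carries approximability along it in a number of steps independent of $L$. ∎

## 3 Error bounds and results

We can now compare the Wannier-orbital problem with the Bloch problem in the same basis.

**Theorem 3.** *Assume (I), put $m=\max(n,5)$, and suppose that either*

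*(a) $\rho\ge m+15$, or*

*(b) $M\ge m+2$ and some finite frame with $m$ columns exists.*

*Then there are $C,c,\kappa,L_0,\lambda_0>0$ such that, for all $L\ge L_0$, all $\lambda\in[\lambda_0,\infty]$ and every minimizer $W$ of Eq. (4),*

$$-\frac C\lambda\le E_{L,\lambda}-E_0\le Ce^{-cL}, \tag{10}$$

$$\max_{\alpha\le M}\,\sup_k|\epsilon_\alpha(k;WW^*)-\epsilon_\alpha(k;P_0)|\le C\big(e^{-cL}+L^{3/2}\lambda^{-\kappa}\big). \tag{11}$$

*If $P_0$ does not decay faster than every exponential, then $E_{L,\infty}-E_0$ does not either.*

*Proof.* By Theorem 1, (a) implies (b). Theorem 2 then provides exact frames $W_L$ exponentially close to $W_0$. Their penalty vanishes, and $E$ is Lipschitz on the admissible set. This gives the upper bound in Eq. (10).

For a minimizer $W$, put $O=W^*SW-1$ and $\omega=\|O\|_2$. Take a polar decomposition $S^{1/2}W=U(1+O)^{1/2}$, with a measurable isometry $U$ chosen on half of the zone and extended by conjugation. Then $P=S^{-1/2}UU^*S^{-1/2}$ is admissible, and $\|WW^*-P\|_2\le\omega/s_0$. For large finite $\lambda$, Eq. (2) gives

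$$E_{L,\lambda}\ge E(P)-C(\omega+\omega^2)+\lambda\omega^2\ge E(P)+\frac{\lambda\omega^2}4-\frac C\lambda .$$

For $\lambda=\infty$ we have $\omega=0$ and $E_{L,\infty}=E(P)$. Since $E(P)\ge E_0$, Eq. (10) follows.

It also follows that $E(P)-E_0$ and $\omega^2$ are both at most $C(e^{-cL}+1/\lambda)$. By Lemma 2, $\Delta=WW^*-P_0$ obeys

$$\|\Delta\|_2\le C(e^{-cL}+1/\lambda)^\kappa.$$

Since $WW^*$ has range at most $2L$, the Cauchy-Schwarz inequality and Lemma 1 yield

$$\|\Delta\|\le CL^{3/2}\|\Delta\|_2+Ce^{-cL}.$$

By the min-max principle, no band moves by more than $\|G\Delta\|/s_0$. This proves Eq. (11).

Finally, for $\lambda=\infty$ and $|R|>2L$ we have $\Delta(R)=-P_0(R)$. Lemma 2 then gives $E_{L,\infty}-E_0\ge c|P_0(R)|^{1/\kappa}$. Taking $L=\lfloor(|R|-1)/2\rfloor$ proves the last assertion. ∎

Plain truncation of $W_0$ would only give an upper bound of order $(1+\lambda)e^{-cL}$, which says nothing in the limit $\lambda\to\infty$ prescribed in Ref. [6]. Equation (10) shows that the two limits may be taken in either order, or simultaneously.

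For $n\ge5$ and $M\ge n+2$, condition (b) cannot be weakened. If it fails, the constraints have no solution in any finite neighborhood. It holds, for example, if the basis contains $m$ independent tight functions whose joint support does not meet its translates, because these need only be orthonormalized among themselves.

Condition (a) holds for almost every overlap symbol once $M\ge m+16$. Fix a finite symmetric set of lattice vectors containing $0$ and the primitive vectors, and regard the blocks $S(R)=S(-R)^T$ on this set as parameters. If $z_i\ne\pm1$ for some $i$, then $S(0)+z_iA+z_i^{-1}A^T$ ranges over all complex matrices as the complexified parameters vary. A rank of at most $M-2$ has codimension 4. At the other eight points $S$ is positive definite. The general-position argument of Section 2.4 therefore gives

$$\rho\ge M-1$$

for almost every positive definite $S$.

The dimensions of the NaCl calculation [6], $M=30$ and $n=14$, just satisfy $M\ge n+16$. For almost every finite-range overlap matrix of that size, exactly orthonormal orbitals thus exist and, under (I), give exponential convergence. This is so although the conditions outnumber the coefficients by a factor approaching $56/30$.

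## 4 Conclusions

Strictly orthonormal Wannier orbitals of finite range have been shown to reproduce the Bloch HF energy and the entire band structure of a three-dimensional insulator with an exponentially small error. Exchange is unscreened, the basis is nonorthogonal, and the orbitals keep the translational symmetry of the primitive cell. They define a true Slater determinant, whose energy is a variational upper bound and which can serve as the reference state for local correlation methods.

The results have definite limits. They concern compactly supported AOs, so they do not certify the particular Gaussian basis of Ref. [6]. They describe global minimizers, not the convergence of a self-consistent-field iteration. The rate $c$ produced by the proof may be much smaller than the decay rate of $P_0$. Its optimal value, and the best constant in Theorem 1, remain open.
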